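\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The fixed point property is undecidable in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55M20; secondary 03D35, 11U05, 20F10, 57R19}
\keywords{fixed point property, Lefschetz number, Hilbert's tenth problem,
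word problem, simply connected manifold}

\begin{document}

\begin{abstract}
We determine the dimensions in which an algorithm can recognize the fixed
point property. For compact polyhedra the problem is undecidable already in
dimension two. For simply connected polyhedra it is decidable up to dimension
three and undecidable from dimension four on. For closed simply connected
smooth $n$-manifolds it is undecidable exactly when $n$ is even and at least
eight. In each of these dimensions, a computable family of manifolds with
bounded Betti numbers encodes the halting problem.
\end{abstract}

\maketitle

\section{Introduction}

A space has the \emph{fixed point property} if each of its continuous
self-maps has a fixed point. For a compact polyhedron $X$ the standard tool is
the Lefschetz number
\[
  L(f)=\sum_i(-1)^i\tr\bigl(f_*\colon H_i(X;\QQ)\to H_i(X;\QQ)\bigr),
\]
whose nonvanishing forces a fixed point of $f$. We study the decision problem
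whose input is a finite simplicial complex and whose question is whether its
polyhedron has the fixed point property. Restrictions such as ``simply
connected'' or ``homeomorphic to a smooth manifold'' are promises about the
input, which an algorithm need not verify.

Some instances are easy. A graph has the property if and only if it is a tree.
Rationally acyclic polyhedra have it because $L(f)=1$, and $\CP^2$ has it
because $L(f)=1+a+a^2$ with $a\in\ZZ$. Failure of the property always has a
finite certificate, namely a simplicial approximation without fixed points.
The difficulty lies in certifying that no such map exists.

Our results locate the exact dimension at which this becomes impossible.
\begin{center}
\begin{tabular}{l|l|l}
 class of spaces & decidable & undecidable\\ \hline
 polyhedra of dimension $\le d$ & $d\le1$ & $d\ge2$\\
 simply connected polyhedra of dimension $\le d$ & $d\le3$ & $d\ge4$\\
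 closed simply connected smooth $n$-manifolds & $n\le6$ or $n$ odd
   & $n\ge8$ even
\end{tabular}
\end{center}
The last column consists of Theorems~\ref{thm:two}, \ref{thm:four}
and~\ref{thm:manifolds}. The middle column is proved in
Section~\ref{sec:effective}. For closed smooth manifolds with arbitrary
fundamental group, our results leave dimensions $4$ and $6$ open.

The first line rests on the word problem for groups. The other two rest on the
MRDP theorem \cite{DPR,Mat}, by which the existence of an integral zero of an
integer polynomial $P$ is undecidable. From $P$ we compute a $4$-complex
$X_P$, and an $n$-manifold $M_P$ for each even $n\ge8$, which have the fixed
point property if and only if $P$ has no integral zero.

\subsection*{Historical context and related work}

\subsubsection*{Polyhedra and manifolds}
Which polyhedra have the fixed point property is a classical question; see the
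surveys of Bing \cite{Bing} and Fadell \cite{Fadell}. Lopez \cite{Lopez}
showed that the property is neither a homotopy invariant nor preserved by
products, and Husseini \cite{Husseini} extended the latter to manifolds.
Waggoner \cite{Waggoner} studied highly connected polyhedra. Dimension two has
been especially resistant. Bing asked in 1969 for a $2$-polyhedron with the
fixed point property and even Euler characteristic. Barmak and Sadofschi Costa
\cite{BSC} found restrictions on its fundamental group, and Sadofschi Costa
\cite{SC} gave the first example. As in his work, we compute Lefschetz numbers
of $2$-complexes from endomorphisms of the fundamental group.

\subsubsection*{Discrete versions}
For order-preserving maps of finite posets \cite{DG} and for simplicial
self-maps of a finite complex \cite{Schroeder}, the analogous problems are
coNP-complete. There only finitely many maps have to be inspected. We know of
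no published resolution of the problem for continuous maps.

\subsubsection*{Undecidability in homotopy theory}
Homotopy equivalence of simply connected finite complexes is decidable
\cite{NW}. In contrast, \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'inek and
Wagner \cite{CKMVW} proved that the extension problem for maps is undecidable,
by writing quadratic equations into the attaching maps of cells. We use the
same device. An extension problem prescribes the map on a subcomplex, however,
while we have to control all self-maps of a space, including the degenerate
ones. For this we need quadratic systems without rational points at infinity,
which are supplied by a lemma of Boege, Hofer and Kahle \cite{BHK}.

\subsection*{Outline of the reductions}
A complex with cells in dimensions $0$, $2$ and $4$ is described by the
lattice $H=H_2$ and the symmetric tensors over $H$ along which its $4$-cells
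are attached. If these are a basis of a lattice $W$, then the self-maps induce
exactly the endomorphisms of $H$ that preserve $W$
(Section~\ref{sec:prelim}). In Section~\ref{sec:encoding} we turn $P$ into
such a lattice, in which integral zeros of $P$ appear as tensors of rank two.
Each of them makes a fixed complex $Y$ a homotopy retract, and $Y$ has a
self-map with Lefschetz number zero.

Section~\ref{sec:rigid} excludes every other source of such maps. After we
adjoin the squares of many general vectors, an endomorphism either has a
single eigenvalue or has rank at most three. In the second case its Lefschetz
number is a sum of two nonnegative terms, and its vanishing produces an
integral zero of $P$. Section~\ref{sec:spaces} realizes the lattice by a
complex and by closed manifolds.

Section~\ref{sec:two} carries out the same plan in dimension two. A relation
in a group makes $S^2$ a homotopy retract, and an amalgam with a triangle
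group excludes all other self-maps with Lefschetz number zero.
Section~\ref{sec:effective} treats the decidable cases.

\subsection*{AI in this research}
The arguments and the text were produced by an AI system. They have not been
checked in a proof assistant.

\section{Lefschetz numbers and symmetric tensors}\label{sec:prelim}

Call a compact connected polyhedron \emph{thick} if it has no local cut point
and is not a surface. Connected triangulated closed manifolds of dimension at
least three are thick. By a theorem of Jiang \cite{Jiang}, every self-map $f$
of a thick polyhedron is homotopic to a map whose number of fixed points is
the Nielsen number of~$f$.

\begin{lemma}\label{lem:thick}\leavevmode
\begin{enumerate}
\item If a thick polyhedron has a self-map $f$ which is trivial on $\pi_1$ and
has $L(f)=0$, then it lacks the fixed point property.
\item From a connected finite complex $X$ of dimension at least two one can
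compute a thick complex of the same dimension and homotopy type.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) there is at most one fixed point class, and its index is $L(f)$. So the
Nielsen number is zero. For (ii), triangulate
$X\times\{0\}\cup X^{(1)}\times[-1,1]$. For a vertex $v$, the link of $(v,0)$
is the union of the link of $v$ with the suspension of its vertex set, so it
is connected. No other point is a local cut point either. At least three
sheets meet along each edge of a triangle of $X$, so the result is not a
surface.
\end{proof}

For a lattice $H$, let $H_\QQ=H\otimes\QQ$, and let
$\Gamma(H)\subseteq H\otimes H$ be the lattice of symmetric tensors. We write
\[
  x^2=x\otimes x,\qquad x\cdot y=x\otimes y+y\otimes x,\qquad
  gw=(g\otimes g)w
\]
for $x,y\in H$, a linear map $g$, and $w\in\Gamma(H)$. If $Z$ is a simply
connected complex with $H_2(Z)$ free, then the cup product is dual to a
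natural map $\Delta_Z\colon H_4(Z)\to\Gamma(H_2(Z))$.

\begin{lemma}[Whitehead \cite{Whitehead}]\label{lem:whitehead}
Let $Z$ be as above, and let $X$ be a connected complex with cells in
dimensions $0$, $2$ and $4$ only. A homomorphism $g\colon H_2(X)\to H_2(Z)$ is
induced by a map if and only if $g(\im\Delta_X)\subseteq\im\Delta_Z$.
\end{lemma}

\begin{proof}
Realize $g$ on the $2$-skeleton. A $4$-cell is attached along its image under
$\Delta_X$ in $\Gamma(H_2(X))=\pi_3(X^{(2)})$. Now use the exactness of
$H_4(Z)\to\Gamma(H_2(Z))\to\pi_3(Z)$.
\end{proof}

\section{Encoding diophantine equations}\label{sec:encoding}

Parts (i) and (ii) of the next lemma are taken from
\cite[Lemmas~4.1 and~4.2]{BHK}. We include the short proof.

\begin{lemma}\label{lem:guard}
From an integer polynomial $P$ one can compute an integer $l\ge1$ and finitely
many integral quadratic forms $Q_i(t,x_1,\dots,x_l)$ whose common zeros have
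the following properties.
\begin{enumerate}
\item There is an integral zero with $t=1$ if and only if $P$ has an integral
zero.
\item There is no nonzero rational zero with $t=0$.
\item There is a complex zero with $t=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply $P$ by $2y-1$ for a new variable $y$. This preserves integral
solvability and creates a rational zero. Naming the intermediate results of an
evaluation gives an equivalent system of degree at most two in variables
$z_j$. Homogenize each equation to degree two with $t$, and add
\[
  h^2-3k^2=t^2,\qquad \sum_j z_j^2+u_1^2+u_2^2+u_3^2+u_4^2=ht
\]
in six new variables. For a rational zero with $t=0$, the first equation gives
$h=k=0$ and the second makes the remaining coordinates vanish. For $t=1$ the
first equation has integral solutions with arbitrarily large $h$, so every
integral $z$ extends by the four squares theorem. A rational $z$ extends over
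$\CC$ with $h=1$ and $k=0$.
\end{proof}

Let $H_0$ be the lattice with basis $e_0,\dots,e_{l+1}$, and put $p=e_0$ and
$q=e_{l+1}$. We read $t,x_1,\dots,x_l$ as the coordinates along
$e_0,\dots,e_l$. Each $Q_i$ extends to a linear form on $\Gamma(H_0)$ by
$Q_i(x^2)=Q_i(x)$. Viewing tensors as symmetric matrices, define
\[
  \Lambda=\bigl\{\,w\in2\Gamma(H_0) :
     w_{pp}=w_{qq},\ \ w_{qe_j}=0\text{ for }0\le j\le l,\ \
     Q_i(w)=0\text{ for all }i\,\bigr\}.
\]

\begin{lemma}\label{lem:Lambda}\leavevmode
\begin{enumerate}
\item If $x\in(H_0)_\QQ$ and $x^2\in\Lambda_\QQ$, then $x=0$.
\item Some $w\in\Lambda_\QQ$ has $w_{pp}=1$.
\item The polynomial $P$ has an integral zero if and only if
$u^2+v^2\in\Lambda_\QQ$ for some $u,v$ with
$u-p,\ v-q\in\ZZ e_1+\dots+\ZZ e_l$. For such vectors $2(u^2+v^2)\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $x_p^2=x_q^2$ and $x_px_q=0$, so $x_p=x_q=0$ and
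Lemma~\ref{lem:guard}(ii) applies. In (iii) the conditions on the entries
$w_{qe_j}$ say that $v=q$, and the remaining conditions say that $Q_i(u)=0$.
In the same way, a complex zero with $t=1$ gives an element of
$\Lambda\otimes\CC$ with $w_{pp}=1$. This implies~(ii).
\end{proof}

\section{A rigid lattice of tensors}\label{sec:rigid}

Fix an integer $\nu\ge4$, which will be half the dimension of the manifold.
Let $w_1,\dots,w_r$ be a basis of $\Lambda$, so $r\ge1$, and put $w_0=0$. Let
$H_0'$ be a copy of $H_0$ with basis $e_0',\dots,e_{l+1}'$, and let
$S_0,\dots,S_r$ be copies of $\ZZ^{\nu-2}$. Set
\[
  H_1=H_0\oplus H_0'\oplus S_0\oplus\dots\oplus S_r,\qquad
  h=\sum_i e_i\cdot e_i'.
\]
Let $W_1\subseteq\Gamma(H_1)$ be spanned by the linearly independent tensors
\begin{equation}\label{eq:W1}
  h+w_j,\qquad s\cdot s',\qquad s\cdot e\qquad(0\le j\le r),
\end{equation}
where $\{s,s'\}$ runs through the pairs of distinct basis vectors of $S_j$ in
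the second family, and $s$ and $e$ run through the bases of $S_j$ and
$H_0\oplus H_0'$ in the third. Note that $\Lambda\subseteq W_1$.

We work in $H_1\oplus\ZZ^m$. Put $E=\ZZ p\oplus\ZZ q$, and let $H_\infty$ be
the rational span of all the other basis vectors. Write $N=\dim H_\infty$ and
$K=2N+3$, and take $m$ minimal with $K\le m(m-1)/2$. The coordinate
projections to $E$, $H_0$, $H_0'$ and $\ZZ^m$ are denoted by $\pi_E$, $\pi_0$,
$\pi_0'$ and $\rho$. Let $\varepsilon$ be the last coordinate of $\ZZ^m$.

\begin{lemma}\label{lem:generic}
One can compute integral vectors $c_1,\dots,c_K\in H_\infty$ with
$\varepsilon(c_k)=1$ such that:
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item Any $N$ of them are linearly independent.
\item The tensors $(\rho c_k)^2$ are linearly independent, and if $y^2$ lies
in their span, then $y$ is a multiple of some $\rho c_k$.
\item Every automorphism of $H_\infty$ which permutes the lines through the
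$c_k$ is a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that each condition, read over $\CC$, holds on a dense Zariski open
set of tuples. This is clear for (G1). The quadratic Veronese image of
$\mathbb P^{m-1}$ has codimension $e=m(m-1)/2\ge K$. By the general position
theorem \cite[Chapter~III, \S1]{ACGH}, a general $e$-plane meets it in finitely
many points, any $e+1$ of which are independent. So the span of $K$ general
points of the Veronese variety contains no further point of it. This is (G2).

For (G3), an automorphism which fixes all the lines is a scalar by (G1).
Suppose that it induces a permutation $\tau$ with $\tau(k)\ne k$. Choose a set
$T$ of $N+1$ indices avoiding $k$ and $\tau(k)$. The lines indexed by $T$ and
$\tau(T)$ determine the automorphism up to a scalar. Since
$\tau(k)\notin T\cup\tau(T)\cup\{k\}$, the line through $c_{\tau(k)}$ is
determined by the other lines. This fails for a general tuple.

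The conditions are invariant under rescaling each $c_k$, and the integral
points of the hyperplane $\varepsilon=1$ are Zariski dense in it. So a
suitable tuple exists. It is found by search, because the conditions over
$\CC$ are decidable by quantifier elimination.
\end{proof}

Define
\[
  H=H_1+\sum_k\ZZ c_k,\qquad
  W=W_1\oplus\bigoplus_k\ZZ c_k^2\ \subseteq\ \Gamma(H).
\]
The lattice $H$ has rank $N+2$. From \eqref{eq:W1} and (G2) we read off
\begin{equation}\label{eq:facts}
  W_\QQ\cap\ker(\rho\otimes\rho)=(W_1)_\QQ,\quad
  \pi_0W_1=\Lambda,\quad
  \pi_EW\subseteq2\ZZ(p^2+q^2),\quad
  (\pi_E\otimes\rho)W=0.
\end{equation}

\begin{lemma}\label{lem:squares}
If $x\in H_\QQ$ and $x^2\in W_\QQ$, then $x$ is a multiple of some $c_k$.
\end{lemma}

\begin{proof}
Suppose that $\rho x=0$. Then $x^2\in(W_1)_\QQ$, so $\pi_0x=0$ by
Lemma~\ref{lem:Lambda}(i). The tensors \eqref{eq:W1} have no diagonal entries
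outside $H_0$, so $x=0$. Otherwise $\rho x=\beta\rho c_k$ with $\beta\ne0$ by
(G2), and $x^2-\beta^2c_k^2\in(W_1)_\QQ$. Applying $\mathrm{id}\otimes\rho$
gives $(x-\beta c_k)\otimes\rho c_k=0$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $g$ be an endomorphism of $H$ with $gW_\QQ\subseteq W_\QQ$. Then $g$ is of
one of two types.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item All eigenvalues of $g$ are equal to one integer $b\ne0$.
\item There are $c\in\{c_1,\dots,c_K\}$ and $a\in\ZZ$ with
$gH_\infty\subseteq\QQ c$ and $gc=ac$. Moreover
\[
  1+\tr g+\tr(g|W_\QQ)=\lambda+a+a^2,
\]
where $\lambda\ge0$, and $\lambda=0$ only if $P$ has an integral zero.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:squares}, each $gc_k$ is a multiple of some $c_{k'}$. Hence
$g$ preserves $H_\infty$, and $\pi_Eg=\alpha\pi_E$ for an endomorphism
$\alpha$ of $E$.

The rank of $g|H_\infty$ is $0$, $1$ or $N$. Indeed, a proper subspace of
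$H_\infty$ contains only linearly independent $c_k$. If the rank were between
$2$ and $N-1$, the $c_k$ in the image would form a basis of it. Composing $g$
with two coordinate functions of this basis would give nonzero linear forms on
$H_\infty$ whose product vanishes at every $c_k$. Each of them vanishes at no
more than $N-1$ of these vectors, which contradicts $K>2N-2$.

\textbf{Case 1}: The rank is $N$. By (G3), $g|H_\infty$ is a scalar $b\ne0$,
which is an integer because $g$ preserves $H$. The tensor
$gh=b\sum_i(ge_i)\cdot e_i'$ is killed by $\rho\otimes\rho$, so it lies in
$(W_1)_\QQ$. The image of $W_1$ under $\pi_0\otimes\pi_0'$ is spanned by
$\sum_ie_i\otimes e_i'$. It follows that $\pi_0g$ is a scalar on $H_0$. This
scalar is $b$ because $ge_1=be_1$. Hence $\alpha=b$, and $g$ is of type (A).

\textbf{Case 2}: The rank is at most one. Choose $c$ among the $c_k$ with
$gH_\infty\subseteq\QQ c$. Then $gc=ac$ with $a\in\ZZ$. By
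Lemma~\ref{lem:Lambda}(ii) there is $w\in W_\QQ$ with $\pi_Ew=p^2+q^2$. So
\eqref{eq:facts} gives $\alpha(p^2+q^2)=\delta(p^2+q^2)$ for some $\delta$,
that is, $\alpha\alpha^{T}=\delta I$. Put
\[
  \lambda=1+\tr\alpha+\delta=\tfrac12\tr\bigl((I+\alpha)(I+\alpha)^{T}\bigr).
\]
Then $\lambda\ge0$, with equality only for $\alpha=-I$. Clearly
$\tr g=\tr\alpha+a$. We claim that $\tr(g|W_\QQ)=\delta+a^2$. If $\delta=0$,
then $\alpha=0$ and $g^2W_\QQ\subseteq\QQ c^2$, which proves the claim.

Let $\delta\ne0$, so that $\alpha$ is invertible. Completing squares, write
\[
  w=(p+y_1)^2+(q+y_2)^2+w',\qquad
  y_1,y_2\in H_\infty,\quad w'\in H_\infty\otimes H_\infty.
\]
Put $u=g(p+y_1)$ and $v=g(q+y_2)$. Since $gw'\in\QQ c^2$, we have
$u^2+v^2\in W_\QQ$. Applying $\pi_E\otimes\rho$ gives
$\alpha p\otimes\rho u+\alpha q\otimes\rho v=0$, and so $\rho u=\rho v=0$.

The image of $g$ lies in $U=\langle u,v,c\rangle_\QQ$. An element of
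$W_\QQ\cap(U\otimes U)$ involves neither $u\cdot c$ nor $v\cdot c$, as we see
by applying $\pi_E\otimes\rho$. Its part in $u$ and $v$ is a multiple of
$u^2+v^2$, as we see by applying $\pi_E$. So this intersection has the basis
$u^2+v^2,\ c^2$, and it contains $gW_\QQ$. The map $g$ acts by $a^2$ on $c^2$
and by $\delta$ on the quotient. This proves the claim.

Finally let $\lambda=0$, so that $\alpha=-I$. We have $u=gp+\mu c$ with
$\mu\in\QQ$, and $0=\varepsilon(u)=\varepsilon(gp)+\mu$ shows that $\mu$ is an
integer. Thus $u$ is integral, and likewise $v$. By \eqref{eq:facts}, the
tensor $u^2+v^2$ lies in $(W_1)_\QQ$ and its image under $\pi_0$ lies in
$\Lambda_\QQ$. Lemma~\ref{lem:Lambda}(iii), applied to $-\pi_0u$ and
$-\pi_0v$, gives an integral zero of $P$.
\end{proof}

\section{Simply connected complexes and manifolds}\label{sec:spaces}

Let $Y$ be the complex with $H_2(Y)=E$ obtained from $S^2\vee S^2$ by
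attaching a $4$-cell along $2(p^2+q^2)$.

\begin{lemma}\label{lem:yes}
Let $Z$ be a simply connected finite complex with $H_2(Z)=H$ and
$\im\Delta_Z=W$, and suppose that some map $Z\to Y$ induces $\pi_E$. If $P$
has an integral zero, then some composite $Z\to Y\to Z$ has Lefschetz number
zero.
\end{lemma}

\begin{proof}
Take $u,v$ as in Lemma~\ref{lem:Lambda}(iii). By Lemma~\ref{lem:whitehead},
some map $Y\to Z$ sends $p$ to $-u$ and $q$ to $-v$. The composite
$Y\to Z\to Y$ acts by $-1$ on $H_2$ and hence by $1$ on $H_4$. Its Lefschetz
number is $1-2+1=0$. The composite in the other order has the same traces.
\end{proof}

\begin{theorem}\label{thm:four}
From an integer polynomial $P$ one can compute a simply connected finite
simplicial complex $X_P$ of dimension four which has the fixed point property
if and only if $P$ has no integral zero.
\end{theorem}

\begin{proof}
Take $\nu=4$. To a wedge of $2$-spheres with homology $H$, attach $4$-cells
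along a basis of $W$. Use simplicial representatives of the attaching maps,
triangulate the mapping cones, and apply Lemma~\ref{lem:thick}(ii) to obtain
$X_P$. By \eqref{eq:facts} and Lemma~\ref{lem:whitehead}, some map $X_P\to Y$
induces $\pi_E$. If $P$ has an integral zero, then $X_P$ lacks the fixed point
property by Lemmas~\ref{lem:yes} and~\ref{lem:thick}(i).

Suppose that $P$ has none. A self-map $f$ induces an endomorphism $g$ as in
Proposition~\ref{prop:rigid}, and $L(f)=1+\tr g+\tr(g|W_\QQ)$. In type (A)
this equals $1+(N+2)b+(\rk W)b^2$, which is positive because
$\rk W\ge2N+3$. In type (B) it is positive because $\lambda>0$ and
$a+a^2\ge0$.
\end{proof}

For a closed manifold, duality forces additional homology, which could support
additional self-maps. We avoid this by keeping the rational cohomology
generated in degree two. Let $n=2\nu\ge8$.

The matrix of $h+w_j$ on $H_0\oplus H_0'$ is even and unimodular of signature
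zero. So there is a connected sum $V_j$ of copies of $S^2\times S^2$ with
$H_2(V_j)=H_0\oplus H_0'$ and $\Delta[V_j]=h+w_j$. Our \emph{pieces} are the
oriented $n$-manifolds
\[
  Z_j=(S^2)^{\nu-2}\times V_j\quad(0\le j\le r),\qquad
  C_k=\CP^\nu\quad(1\le k\le K).
\]
We embed their second homology in $H$ by identifying $H_2(Z_j)$ with
$S_j\oplus H_0\oplus H_0'$ and the class of a line in $C_k$ with $c_k$. A
linear form on $H$ then defines a cohomology class on every piece.

\begin{proposition}\label{prop:M}
There is a closed simply connected smooth $n$-manifold $M$ with the following
properties.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item Its homology is free and vanishes in odd degrees, $H_2(M)=H$, and
$\Delta_M$ maps $H_4(M)$ isomorphically onto $W$. Some map $M\to Y$ induces
$\pi_E$.
\item For $2\le i\le\nu-2$, the group $H_{2i}(M)$ is the direct sum of the
corresponding groups of the pieces, compatibly with cap products by $H^2(M)$
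in this range. The value of a product of $\nu$ classes of degree two on $[M]$
is the sum of its values on the pieces.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M'$ be the connected sum of all pieces, and let
$\sigma\colon H_2(M')\to H$ be the resulting surjection. The $Z_j$ are spin,
so the second Stiefel--Whitney class of $M'$ is $(\nu+1)\varepsilon\sigma$
modulo two. It vanishes on $\ker\sigma$. Hence a basis of $\ker\sigma$ is
represented by disjoint embedded $2$-spheres with trivial normal bundles. Let
$M$ be the result of surgery on them, and let $T$ be the trace.

Up to homotopy, $T$ arises from $M'$ by attaching $3$-cells along independent
classes. Thus $T$ is simply connected, $H_2(T)=H$, $H_3(T)=0$, and
$H_i(T)=H_i(M')$ for $i\ge4$. It also arises from $M$ by attaching
$(n-2)$-cells. So $M$ is simply connected and $H_i(M)=H_i(T)$ for $i\le n-4$.
Since $[M]$ and $[M']$ are homologous in $T$, we obtain (M2), and duality
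gives the first assertion of (M1). By the K\"unneth formula, $\Delta$ sends a
basis of $H_4(Z_j)$ to the tensors \eqref{eq:W1} with index $j$. It sends the
generator of $H_4(C_k)$ to $c_k^2$.

By Lemma~\ref{lem:whitehead}, some map $V_j\to Y$ induces $\pi_E$. Collapse
$M'$ to the wedge of the pieces, map $Z_j$ through $V_j$ to $Y$, and map $C_k$
to a point. This induces $\pi_E\sigma$, so it is null-homotopic on the surgery
spheres. It therefore extends over $T$, and we restrict it to $M$.
\end{proof}

\begin{lemma}\label{lem:ring}
With rational coefficients, the following statements hold.
\begin{enumerate}
\item For $0\ne\xi\in H^2(M)$, multiplication by $\xi$ has rank at least four
on $H^2(M)$.
\item The ring $H^*(M)$ is generated in degree two. Dually, $H_{2i}(M)$ embeds
naturally into the symmetric tensors of degree $i$ over $H_\QQ$.
\item Let $U\subseteq H_\QQ$ have dimension at most three and contain some
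$c_k$. Let $i\ge3$, and suppose that $z\in H_{2i}(M)$ satisfies $\xi\cap z=0$
for all $\xi$ in the annihilator $U^\perp$. If $i\le\nu-2$, then $z$ is a
linear combination of the $c_k^{\otimes i}$. If $i\ge\nu-1$, then $z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\xi\eta=0$. Then $\xi(c_k)\eta(c_k)=0$ for all $k$. If
$\xi|H_\infty\ne0$, then (G1) gives $\eta|H_\infty=0$, so the rank is at least
$N\ge4$. Otherwise $\xi(e)\ne0$ for some $e\in\{p,q\}$. Evaluating $\xi\eta$
on $s\cdot e$ shows that $\eta$ vanishes on all the $S_j$. These are
$(r+1)(\nu-2)\ge4$ independent conditions.

(ii) The cohomology of each piece is generated by linear forms on $H_\QQ$. So
for $2\le i\le\nu-2$, a nonzero class in $H_{2i}(M)$ can be capped down to a
nonzero class in $H_4(M)$, where $\Delta_M$ is injective. This proves
generation up to degree $n-4$. For a nonzero class $\xi\cap[M]$ in
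$H_{n-2}(M)$, part (i) gives a nonzero product $\xi\eta$, which pairs
nontrivially with $H^{n-4}(M)$. This settles degrees $n-2$ and $n$.

(iii) For $i=\nu$ use duality, and for $i=\nu-1$ use duality and (i). Let
$i\le\nu-2$, and suppose that $z$ has a nonzero component $z_j$ in $Z_j$. This
component is killed by $U^\perp$ and by $H_1^\perp$. Hence it is killed by the
annihilator of $U'=U\cap(H_1)_\QQ$, and $\dim U'\le2$ because
$c_k\notin(H_1)_\QQ$.

Since $2i>\dim V_j$, the coordinate function $\xi$ of some basis vector of
$S_j$ has $\xi\cap z_j\ne0$. In particular $\xi|U'\ne0$. As $\xi^2=0$ on
$Z_j$, the class $\xi\cap z_j$ is killed by the annihilator of
$U'\cap\ker\xi$, a space of dimension at most one. Cap it down to a nonzero
element of $H_4(Z_j)$. The corresponding tensor is a nonzero multiple of $x^2$
for some $x\in(H_1)_\QQ$, contrary to Lemma~\ref{lem:squares}.
\end{proof}

If $\nu$ is odd, a self-map which acts by $-1$ on $H$ has Lefschetz number
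zero, and rational cohomology cannot exclude it. We use an obstruction that
M\"ullner employed in dimension ten \cite[Section~4.1]{Muellner}. Let
$\mathcal P^1$ be the first Steenrod power at the prime three.

\begin{lemma}\label{lem:chiral}
Let $\nu\ge5$ be odd. There is a $2$-connected smooth rational homology
$n$-sphere $\Sigma$, depending only on $n$, such that $M\#\Sigma$ has no
self-map of degree $-1$.
\end{lemma}

\begin{proof}
Put $k=\nu-2$. As $k$ is odd, the clutching map $S^k\to SO(k+1)$ of
$TS^{k+1}$, followed by evaluation $SO(k+1)\to S^k$, has degree $\pm2$.
Precompose it with the element of $\pi_{k+3}(S^k)$ detected by $\mathcal P^1$.
This defines an $S^k$-bundle over $S^{k+4}$ on whose total space a generator
$x$ of $H^k(\,\cdot\,;\FF_3)$ has $\mathcal P^1x\ne0$. By duality,
$x\cup\mathcal P^1x\ne0$.

Three times the fiber is represented by an embedded sphere with trivial normal
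bundle. Let $\Sigma$ be the result of surgery on it. Its reduced homology up
to the middle dimension is $\ZZ/3$ in degree $k\ge3$, so it is a $2$-connected
rational homology sphere. The class $x$ extends over the trace. Hence
$H^k(\Sigma;\FF_3)$ has a generator $x$ with $x\cup\mathcal P^1x\ne0$.

Since $H^k(M;\FF_3)=0$, a self-map of $M\#\Sigma$ multiplies $x$ by a scalar.
Its degree is therefore a square modulo three.
\end{proof}

\begin{theorem}\label{thm:manifolds}
Let $n\ge8$ be even. From an integer polynomial $P$ one can compute a
triangulation of a closed simply connected smooth $n$-manifold $M_P$ which has
the fixed point property if and only if $P$ has no integral zero.
\end{theorem}

\begin{proof}
Put $M_P=M$ if $\nu$ is even and $M_P=M\#\Sigma$ if $\nu$ is odd. In both
cases $H_2(M_P)=H$, and $M_P$ has the rational cohomology ring of $M$.

Suppose that $P$ has an integral zero. The map $Y\to M$ from
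Lemma~\ref{lem:yes} can be deformed off a disc, so it lifts along the collapse
$M_P\to M$. This gives a self-map of $M_P$ with Lefschetz number zero, and
Lemma~\ref{lem:thick}(i) applies.

Suppose that $P$ has no integral zero. Let $f$ be a self-map of $M_P$, and
apply Proposition~\ref{prop:rigid} to the induced endomorphism $g$ of $H$.

\textbf{Type (A)}: By Lemma~\ref{lem:ring}(ii), we have
$L(f)=\sum_i\beta_{2i}b^i$, where the $\beta_{2i}$ are the Betti numbers. As
$\beta_0=1$, this can vanish only for $b=-1$. If $\nu$ is odd, then $f$ would
have degree $-1$, which Lemma~\ref{lem:chiral} excludes. Let $\nu$ be even.
The alternating sum of the even Betti numbers of $Z_j$ is zero, because $Z_j$
has a factor $S^2$. So for $b=-1$, property (M2) gives
\[
  L(f)=2-2(N+2)+K+\sum_j\bigl(2\beta_2(Z_j)-2\bigr)>0.
\]

\textbf{Type (B)}: The space $U=gH_\QQ+\QQ c$ has dimension at most three, and
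$f^*$ kills $U^\perp$. So Lemma~\ref{lem:ring}(iii) applies to the image of
$f_*$. It shows that $f_*$ vanishes in degrees $n-2$ and $n$. For
$3\le i\le\nu-2$, the image of $f_*$ in degree $2i$ lies in the span of the
$c_k^{\otimes i}$, which $f_*$ maps into $\QQ c^{\otimes i}$. The trace in
this degree is therefore $a^i$, and
\[
  L(f)=\lambda+a+a^2+\dots+a^{\nu-2},\qquad\lambda>0.
\]
If $\nu$ is even, the sum of powers is $(a+a^2)(1+a^2+\dots+a^{\nu-4})\ge0$.
If $\nu$ is odd, put $\xi=f^*\varepsilon$. Then $\xi^{\nu-1}=0$ rationally.
Since $\varepsilon$ vanishes on the $Z_j$, property (M2) gives
\[
  0=\langle\xi^{\nu-1}\varepsilon,[M_P]\rangle=\sum_k\xi(c_k)^{\nu-1}.
\]
The exponent is even, so $a=\xi(c)=0$. In both cases $L(f)>0$.

It remains to compute a triangulation. About $M$ we have used only (M1) and
its rational cohomology ring. This ring is generated in degree two, so by
duality it is determined by the computable form
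$\xi\mapsto\langle\xi^\nu,[M]\rangle$. By the Nash--Tognoli theorem and the
transfer principle, $M$ is homeomorphic to a compact nonsingular real
algebraic set defined over the real algebraic numbers \cite{BCR}. Enumerate
and triangulate these sets. In parallel, search for a proof of simple
connectivity, an identification of $H_2$ with $H$ under which the homology and
the ring are as required, and a simplicial map from a subdivision to a
triangulated model of $Y$ inducing $\pi_E$. This search terminates by
Proposition~\ref{prop:M}, and its result can serve as $M$. The manifold
$\Sigma$ is fixed in advance.
\end{proof}

\begin{corollary}\label{cor:halting}
For simply connected $4$-complexes, and for closed simply connected smooth
manifolds of any fixed even dimension $n\ge8$, failure of the fixed point
property is many-one equivalent to the halting problem. This persists under a
suitable fixed bound on the Betti numbers.
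\end{corollary}

\begin{proof}
A sufficiently fine simplicial approximation of a map without fixed points has
none either. For a simplicial map between iterated barycentric subdivisions,
the existence of a fixed point is decided by linear programming. So failure of
the property is computably enumerable.

Conversely, the MRDP theorem provides one polynomial $P(e,y)$ which has an
integral zero $y$ exactly when the Turing machine with number $e$ halts. Apply
the constructions to $P(e,\cdot)$, with the same evaluation scheme for every
$e$. Then $l$ is constant, which bounds $r$, $N$ and $K$, and hence the Betti
numbers.
\end{proof}

\section{Polyhedra of dimension two}\label{sec:two}

Collins and Miller \cite{CM} constructed a finite presentation whose
$2$-complex is aspherical and whose group $B$ has unsolvable word problem. Let
$x_1,\dots,x_k$ be its generators. In the spirit of Gordon \cite{Gordon}, we
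add a $2$-cell which becomes spherical when a given word is trivial. We then
embed the resulting group into one with few endomorphisms, a strategy that
goes back to Miller and Schupp \cite{MS}. The rigidity comes from the triangle
group
\[
  R=\langle\,x,y\mid x^2,\ y^3,\ (xy)^7\,\rangle.
\]

\begin{lemma}\label{lem:triangle}\leavevmode
\begin{enumerate}
\item The group $R$ is perfect, and every action of $R$ on a tree without
inversions fixes a vertex.
\item The second rational homology of its presentation complex maps
isomorphically to $H_2(R;\QQ)$.
\item Every nontrivial endomorphism of $R$ is an automorphism whose square is
inner.
\item The group $R$ has malnormal free subgroups of every finite rank.
\end{enumerate}
\end{lemma}

\begin{proof}
Perfectness is immediate. The statement on trees holds because $x$, $y$ and
$xy$ have finite order \cite[I.6.5]{Serre}. The map in (ii) is a surjection
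between spaces of dimension one.

In (iii), the image is a nontrivial finitely generated perfect Fuchsian group.
It is not a free product of cyclic groups, so it is cocompact. Being perfect,
it has genus zero and pairwise coprime periods, and these lie in $\{2,3,7\}$.
So it has the signature and the covolume of $R$, and it equals $R$. As $R$ is
residually finite, it is Hopfian. By rigidity of triangle groups, every
automorphism is induced by an isometry of the hyperbolic plane. The normalizer
of $R$ is the reflection group of the triangle, which contains $R$ with index
two.

Finally, $R$ is a nonelementary hyperbolic group without nontrivial finite
normal subgroups. By \cite[Theorem~6.14 and Proposition~4.33]{DGO}, it has
almost malnormal free subgroups of every finite rank. They are malnormal
because they are torsion-free.
\end{proof}

For a word $w$ in $x_1,\dots,x_k$, put
\[
  B_w=\langle\,B,\ x_{k+1},\ d\mid[x_{k+1},w]\,\rangle,\qquad
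  A=B_w*\langle a\rangle.
\]
The elements $g_0=d$ and $g_i=x_id^{4^i}$ for $1\le i\le k+1$ generate $B_w$.
Let $y_1,\dots,y_s$ be the words
\begin{equation}\label{eq:words}
  a,\qquad g_iag_i^{-1},\qquad g_i^3ag_i^{-2}\qquad(0\le i\le k+1),
\end{equation}
possibly together with $d^{-1}ad$. We make this choice below.

\begin{lemma}\label{lem:free}
The $y_j$ are a basis of a free subgroup of $A$ whose normal closure is $A$.
\end{lemma}

\begin{proof}
Each $y_j$ has the form $u_jav_j^{-1}$ with $u_j,v_j\in B_w$. The exponent
sums of $d$ show that the $u_j$ are pairwise distinct, and so are the $v_j$.
In a reduced product of the $y_j^{\pm1}$, consecutive letters $a^{\pm1}$ of
opposite sign are therefore separated by a nontrivial element of $B_w$. So the
product is nontrivial in the free product. The normal closure contains $a$,
and hence every $g_i$.
\end{proof}

Fix a basis $z_1,\dots,z_s$ of a malnormal free subgroup $F\subseteq R$. Join
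the presentations of $R$ and $A$ and add the relations $z_j=y_j$. This
presents the amalgam
\[
  G=R*_FA.
\]
Let $X_w$ be the presentation complex, triangulated and made thick by
Lemma~\ref{lem:thick}(ii). Its Euler characteristic does not depend on $w$,
and including the word $d^{-1}ad$ changes it by one. We make the choice for
which $\chi(X_w)$ is odd. The elements $z_j$ do not depend on $w$ either, so
$X_w$ is computable from $w$.

\begin{theorem}\label{thm:two}
The two-dimensional complex $X_w$ has the fixed point property if and only if
$w\ne1$ in $B$. Hence the fixed point property of compact two-dimensional
polyhedra is undecidable.
\end{theorem}

\begin{proof}
If $w=1$, then the cell of the relator $[x_{k+1},w]$ is attached along a loop
which is null-homotopic in the rest of the complex. So $S^2$ is a wedge
summand of $X_w$ up to homotopy. Project onto it, apply the antipodal map, and
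include it again. This self-map is trivial on $\pi_1$ and has Lefschetz number
zero, so Lemma~\ref{lem:thick}(i) applies.

Let $w\ne1$. The group $B$ is torsion-free, so adjoining $x_{k+1}$ is an HNN
extension along an infinite cyclic group. Hence the presentation complex of
$A$ is aspherical, and $A$ is torsion-free. Compare the Mayer--Vietoris
sequences of $X_w$ and of the amalgam $G$. With Lemma~\ref{lem:triangle}(ii)
this shows that $H_2(X_w;\QQ)\to H_2(G;\QQ)$ is an isomorphism. By
Lemma~\ref{lem:free}, the normal closure of $R$ is $G$, so $G$ is perfect. A
self-map $f$ which induces the endomorphism $\varphi$ of $G$ therefore has
\[
  L(f)=1+\tr\bigl(\varphi_*\mid H_2(G;\QQ)\bigr).
\]

If $\varphi$ is trivial on $R$, then it is trivial and $L(f)=1$. Otherwise
$\varphi(R)$ fixes a vertex of the Bass--Serre tree. It is generated by
torsion, so it lies in a conjugate of $R$. After composing with an inner
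automorphism we may assume that $\varphi(R)\subseteq R$. By
Lemma~\ref{lem:triangle}(iii), there is an endomorphism $\psi$ which fixes $R$
pointwise and differs from $\varphi^2$ by an inner automorphism. We show that
$\psi$ is the identity.

Since $F$ is malnormal in $R$, no nontrivial element fixes two different edges
at a vertex of type $R$. So $a$ fixes only one vertex of type $A$. Its
centralizer in $G$ thus lies in $A$, and it equals $\langle a\rangle$. Now
$\psi$ fixes the words \eqref{eq:words}, because they belong to $F$. The first
two kinds give $\psi(g_i)=g_ia^m$ for some integer $m$ depending on $i$. The
third kind gives
\[
  g_i\,a^m\,g_i\,a^m\,g_i\,a\,g_i^{-1}a^{-m}g_i^{-1}=g_i^3\,a\,g_i^{-2}.
\]
Normal forms in $B_w*\langle a\rangle$ force $m=0$. Hence $\psi$ is the
identity.

So $\varphi_*$ is an involution of $H_2(G;\QQ)$, and its trace is congruent to
the dimension modulo two. Thus $L(f)\equiv\chi(X_w)\equiv1\pmod2$, and $f$ has
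a fixed point.
\end{proof}

\section{The effective cases}\label{sec:effective}

A retract of a space with the fixed point property inherits it. A graph with a
cycle retracts onto a circle, so among graphs only the trees have the
property. The remaining entries of the table follow from classical results,
and we supply the arguments to show that our dimensions are optimal.

\begin{proposition}
A simply connected finite complex $X$ of dimension at most three has the fixed
point property if and only if it is rationally acyclic.
\end{proposition}

\begin{proof}
One direction is the Lefschetz theorem. For the other, let $X$ not be
rationally acyclic, and use induction on the number of simplices. If a vertex
has a disconnected link, then it disconnects $X$, because $H_1(X)=0$. So $X$
is a one-point union of two smaller complexes. Both are retracts of $X$, and
one of them is not rationally acyclic, so we are done by induction.

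Otherwise $X$ has no local cut point. If it is a surface, then it is $S^2$. So
assume that $X$ is thick. By Lemma~\ref{lem:thick}(i), it suffices to show
that $S^2$ or $S^3$ is a homotopy retract of $X$. There is a surjection
$H_i(X)\to\ZZ$ with $i\in\{2,3\}$. It is induced by a map to $K(\ZZ,i)$, which
for dimension reasons deforms into $S^i$. A right homotopy inverse exists,
since the Hurewicz map of a simply connected space is onto in degrees two and
three.
\end{proof}

\begin{proposition}
Let $M$ be a closed simply connected smooth $n$-manifold. If $n$ is odd or
$n\in\{2,6\}$, then $M$ lacks the fixed point property. For $n=4$ the property
is decidable.
\end{proposition}

\begin{proof}
In odd dimensions, push $M$ slightly along a vector field without zeros. For
$n=2$ take the antipodal map. For $n\in\{4,6\}$, Lemma~\ref{lem:thick}(i)
reduces the question to the existence of a self-map with Lefschetz number
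zero.

Let $n=6$. If $\beta_3>0$, then $M$ has a connected summand $S^3\times S^3$
\cite[Theorem~1]{Wall}, so $S^3$ is a homotopy retract. Let $\beta_3=0$. By
Zhubr's classification \cite{Zhubr}, an isomorphism of second homology groups
which respects his invariants is induced by an orientation-preserving
diffeomorphism. M\"ullner showed that $-\mathrm{id}$ carries the invariants of
$M$ to those of $M$ with the opposite orientation \cite[Section~4]{Muellner}.
The resulting self-map has Lefschetz number $1-\beta_2+\beta_2-1=0$.

Let $n=4$. Up to homotopy, $M$ has cells in dimensions $0$, $2$ and $4$ only,
so Lemma~\ref{lem:whitehead} applies. If $\beta_2=0$, then $M\simeq S^4$ has a
map of degree $-1$. If the intersection form is indefinite, then it has a
primitive isotropic vector, because it is unimodular. This vector makes $S^2$
a homotopy retract. If the form is definite, then the self-maps induce exactly
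the integral matrices $g$ with $g\Delta[M]=\delta\,\Delta[M]$ for some integer
$\delta\ge0$, and $L=1+\tr g+\delta$. The eigenvalues of $g$ have modulus
$\sqrt\delta$, so $L=0$ forces $\delta<\beta_2^2$. By definiteness, only
finitely many such matrices exist, and they can be listed.
\end{proof}

\end{document}
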